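\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ft}{\mathscr F}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic Volterra equations with sectorial kernels]{Optimal regularity for semilinear stochastic Volterra equations with an arbitrary sectorial kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60H20, 35B65, 45D05}
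\keywords{Stochastic Volterra equation, sectorial kernel, multiplicative noise, optimal regularity, positive real function.}

\begin{abstract}
We study a semilinear evolution equation with memory and multiplicative Gaussian noise. Baeumer, Geissert and Kov\'acs proved existence, uniqueness and Sobolev--H\"older regularity when the kernel is sectorial, $2$-regular and subject to three integral conditions. We show that the sector condition alone suffices, and that it also gives the border Sobolev exponent at every time. For globally Lipschitz coefficients we characterize the sectorial kernels that produce a prescribed gain of regularity. Examples show that the exponents and the range of the Lipschitz condition on the noise are sharp. Pointwise smoothing of the resolvent fails for such kernels, and is replaced by square mean estimates and a coupling argument.
\end{abstract}
\maketitle

\section{Introduction}
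This paper concerns the It\^o equation with memory
\begin{equation}\label{eq:problem}
\dd u+\Big(A\int_0^t b(t-\sigma)u(\sigma)\,\dd\sigma\Big)\dd t=F(u)\,\dd t+G(u)\,\dd W,\qquad u(0)=u_0,
\end{equation}
in a separable Hilbert space $H$. The operator $A$ is unbounded, self-adjoint and positive definite with compact inverse, the Dirichlet Laplacian being the model case, and $W$ is a $Q$-Wiener process. The kernel is \emph{sectorial}: for some $\alpha\in(0,1)$ its Laplace transform satisfies
\begin{equation}\label{eq:sector}
|\arg\hat b(\lambda)|\le\alpha\pi/2,\qquad\Re\lambda>0.
\end{equation}

Let $\dot H^s=D(A^{s/2})$ and $r<1$. Under Lipschitz and growth conditions on $F$ and $G$ relative to $\dot H^{r-1+1/\rho}$, Baeumer, Geissert and Kov\'acs \cite[Theorem 3.3]{BGK} obtained a unique mild solution with
\begin{equation}\label{eq:BGK}
u\in C^{\min\{\frac12,\frac\kappa2+1\}}([0,T];L^p(\Omega;\dot H^s)),\quad s<r-1+\tfrac2\rho,\quad\kappa=(r-s-1)\rho.
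\end{equation}
Besides \eqref{eq:sector}, they assume that $b$ is $2$-regular and satisfies three integral conditions. One of these involves $\hat b'''$ and specifies $\rho\in(1,2)$. They verify the conditions, with $\rho=1+\alpha$, for a class of $4$-monotone kernels. The border case $s=r-1+2/\rho$ is outlined in \cite[Remark 3.7]{BGK}, under the same conditions on $b$ and, for general $r$, further conditions on the data.

Our main goal is to remove every condition on the kernel except \eqref{eq:sector}. Theorem \ref{thm:main} shows that for \emph{every} sectorial kernel, with $\rho=1+\alpha$, both \eqref{eq:BGK} and the border estimate
\begin{equation}\label{eq:border}
\sup_{t\le T}\|u(t)\|_{L^p(\Omega;\dot H^{r-1+2/\rho})}<\infty
\end{equation}
hold under the hypotheses of \cite{BGK} on $F$, $G$ and $u_0$.

A smaller $\rho$ means more smoothing, so we also ask which values are possible for a given kernel. For the Dirichlet Laplacian, for instance, the bound
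\begin{equation}\label{eq:lower}
\hat b(x)\ge cx^{1-\rho},\qquad x\ge1,
\end{equation}
is necessary. We prove that it is sufficient for \eqref{eq:BGK} if $\rho>2\alpha$, or $b$ is $1$-regular, or $F$ loses no derivatives. The second alternative contains \cite[Theorem 3.3]{BGK}. The third leads to a necessary and sufficient condition for globally Lipschitz coefficients (Corollary \ref{cor:iff}). For irregular kernels with $\rho<1+\alpha$ there is a threshold: under these alternatives \eqref{eq:border} holds if $r\le1-1/\rho$, and it can fail for each $r\in(1-1/\rho,1)$. Uniqueness can fail at $r=1$. One case is left open. If \eqref{eq:lower} holds but none of the three alternatives does, we prove \eqref{eq:BGK} only for $s\le r-1+1/\rho$.

Several methods have been used for such equations. We follow the resolvent approach of Pr\"uss \cite{pruss}. Within it, the smoothing estimates in \cite{CDP,BGK} rest on $L^1$ bounds for scalar resolvents, as in \cite{MP}, and need monotonicity of $b$ or bounds on derivatives of $\hat b$. The well-posedness theory of \cite{BBF} takes integrability of the resolvent as a hypothesis, and is applied mainly to completely monotone and fractional kernels. Maximal $L^p$ regularity for fractional kernels is proved in \cite{DL}. Square mean estimates for diagonal Volterra systems also occur in control theory \cite{HJPP}.

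Another method uses dilations. It gives continuity of paths for self-adjoint $A$ under a positivity condition \cite{PZ}, and for operators with an $H^\infty$-calculus and $1$-regular kernels \cite{SV}, but no gain of spatial regularity. Without memory, the analogue of \eqref{eq:BGK} is due to \cite{JR} and the border case to \cite{KL}. From \cite{KL} we borrow the device of freezing the coefficients at the final time.

Section \ref{sec:prelim} contains notation and assumptions. Section \ref{sec:main} proves the main theorem and its pathwise version, treats the border case for irregular kernels by a time change of the noise, and ends with the sharpness results. The resolvent estimates are in the Appendix. The central one is Lemma \ref{lem:split}, which shows that for $\rho=1+\alpha$ the irregular part of the resolvent is square summable over dyadic scales.

\section{Preliminaries}\label{sec:prelim}
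\subsection{Stochastic background}
Let $W$ be a $Q$-Wiener process with respect to a normal filtration $\{\mathcal F_t\}$, with Cameron--Martin space $U_0\ne\{0\}$. Let $p\ge2$, and let $\Phi$ be predictable with values in the Hilbert--Schmidt operators from $U_0$ to a Hilbert space $E$. By \cite[Lemma 7.2]{DPZ} and Minkowski's inequality,
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\Phi\,\dd W\Big\|_{L^p(\Omega;E)}^2\le C\Big\|\int_0^t\|\Phi\|_{\mathrm{HS}}^2\,\dd\sigma\Big\|_{L^{p/2}(\Omega)}\le C\int_0^t\|\Phi\|_{L^p(\Omega;\mathrm{HS})}^2\,\dd\sigma.
\end{equation}
Our H\"older norms include the supremum norm. By Kolmogorov's theorem, $C^\beta([0,T];L^p(\Omega;E))$ embeds continuously, up to modification, in $L^p(\Omega;C^{\beta'}([0,T];E))$ for $0<\beta'<\beta-1/p$.

\subsection{Assumptions}
\begin{ass}\label{ass:b}
The kernel $0\ne b\in L^1_{\mathrm{loc}}(\R_+)$ is real, $e^{-\ep t}b(t)$ is integrable for every $\ep>0$, and \eqref{eq:sector} holds. The number $\rho\in(1,2)$ satisfies \eqref{eq:lower}.
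\end{ass}
By Lemma \ref{lem:point}, $\rho=1+\alpha$ always satisfies \eqref{eq:lower}. We call $b$ \emph{$1$-regular} if $|\lambda\hat b'(\lambda)|\le C|\hat b(\lambda)|$ for $\Re\lambda>0$. In that case, integrating $\hat b'/\hat b$ along arcs and rays gives
\begin{equation}\label{eq:arc}
C^{-1}\hat b(x)\le|\hat b(\lambda)|\le C\hat b(x),\qquad x/2\le|\lambda|\le2x.
\end{equation}

\begin{remark}
A pair $(b,\rho)$ as in \cite[Assumption 2.4]{BGK} satisfies Assumption \ref{ass:b}. Indeed, such a kernel is $1$-regular, and \cite[(2.2)]{BGK} implies $\int_0^\infty(k+\mu|\hat b(ik)|)^{-2}\dd k\le C\mu^{-1/\rho}$. Take $\mu=x/\hat b(x)$, integrate only over $(x,2x)$ and use \eqref{eq:arc}. This gives $\mu\le Cx^\rho$, which is \eqref{eq:lower}.

A simple kernel that is not $1$-regular is given by $\hat b(\lambda)=\lambda^{1-\rho}(1+\ep e^{-\lambda})$. For small $\ep>0$ it satisfies Assumption \ref{ass:b} with $\rho>2\alpha$.
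\end{remark}

Let $(\mu_j,e_j)$ be the eigenpairs of $A$, in nondecreasing order, and put $\omega_j=\mu_j^{1/\rho}$. Fix $\gamma\in\R$ and set
\[
X_\theta=\dot H^{\gamma+\theta/\rho},\qquad\|x\|_\theta^2=\sum_j\mu_j^\gamma\omega_j^\theta(x,e_j)^2.
\]
Let $Y_\theta$ be the space of Hilbert--Schmidt operators from $U_0$ to $X_\theta$. Its norm is also written $\|\cdot\|_\theta$, and $\|\cdot\|_{p,\theta}$ is the norm of $L^p(\Omega;X_\theta)$ or $L^p(\Omega;Y_\theta)$.

\begin{ass}\label{ass:id}
Let $p\ge2$, and let $\rho_1\in[1,\rho]$ satisfy $\hat b(x)\le Cx^{1-\rho_1}$ for $x\ge1$. The initial value is $\mathcal F_0$-measurable and
$K:=1+\|u_0\|_{L^p(\Omega;\dot H^{\gamma+1/\rho_1})}<\infty$.
\end{ass}

\begin{ass}\label{ass:FG}
The maps $F:X_0\to X_{-1}$ and $G:X_0\to Y_0$ satisfy, for some $\delta\in[0,1)$,
\[
\|F(x)-F(y)\|_{-1}+\|G(x)-G(y)\|_{-\delta}\le C\|x-y\|_0,\qquad\|G(x)\|_0\le C(1+\|x\|_0).
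\]
\end{ass}

\begin{remark}\label{rem:dict}
The hypotheses of \cite{BGK} on the data imply ours with
\[
\gamma=r-1+1/\rho,\qquad\delta=\max\{0,\rho\gamma\},\qquad\rho_1=1.
\]
The choice $\rho_1=1$ is always allowed. Here $r<1$ means $\delta<1$, and $r\le1-1/\rho$ means $\delta=0$. The border space is $X_1$. For $\dot H^s=X_\theta$ with $0\le\theta<1$, the H\"older exponent in \eqref{eq:BGK} is $(1-\theta)/2$.
\end{remark}

Constants may depend on $T$, $A$, $b$, the exponents and the constant in Assumption \ref{ass:FG}, but not on $u_0$ or the probability space.

\subsection{Resolvent family}
For $\mu>0$ let $s_\mu$ solve $\dot s_\mu+\mu b*s_\mu=0$, $s_\mu(0)=1$, and set $s_\mu=0$ on $(-\infty,0)$. Then
\[
\hat s_\mu(\lambda)=\frac1{\lambda+\mu\hat b(\lambda)}=\frac{m(\lambda)}{\lambda(m(\lambda)+\mu)},\qquad m(\lambda):=\frac\lambda{\hat b(\lambda)}.
\]
Since $|\arg m|\le(1+\alpha)\pi/2<\pi$, we have
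\begin{equation}\label{eq:m}
|m(\lambda)+\mu|\ge c(|m(\lambda)|+\mu).
\end{equation}
Let $P_j$ be the projection onto $e_j$ and $s_j=s_{\mu_j}$. The resolvent is $S(t)=\sum_js_j(t)P_j$, and $\|S(t)\|\le1$ by Lemma \ref{lem:point}. We write
\[
S*f(t)=\int_0^tS(t-\sigma)f(\sigma)\,\dd\sigma,\qquad S\diamond g(t)=\int_0^tS(t-\sigma)g(\sigma)\,\dd W(\sigma).
\]

We use two dyadic decompositions. The letters $L,N$ range over $\{2^n\omega_1:n\ge0\}$, and
\[
J_L=[L^\rho,(2L)^\rho),\qquad\Pi_L=\sum_{\mu_j\in J_L}P_j,\qquad\Pi_{\ge N}=\sum_{L\ge N}\Pi_L.
\]
The letter $R$ ranges over $\{2,4,8,\dots\}$, and $I_R=\{k\in\R:R/2\le|1+ik|<R\}$. In functions of $k$ it is understood that $\lambda=1+ik$. Finally, $\Ft f(k)=\int e^{-ikt}f(t)\,\dd t$, and spaces are complexified where needed.

\section{Main results}\label{sec:main}
\begin{definition}[Mild solution]
A mild solution of \eqref{eq:problem} is a predictable process $u\in L^\infty(0,T;L^p(\Omega;X_0))$ that is a fixed point of
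\[
\Phi(u)=S(\cdot)u_0+S*F(u)+S\diamond G(u).
\]
\end{definition}

The three alternatives of the introduction are:
\begin{itemize}
\item[(A)] $\rho>2\alpha$;
\item[(B)] $b$ is $1$-regular;
\item[(C)] $\|F(x)\|_0\le C(1+\|x\|_0)$ for $x\in X_0$.
\end{itemize}
Note that (A) holds if $\rho=1+\alpha$, and for every $\rho$ if $\alpha\le1/2$.

By \eqref{eq:L2} we have $\omega_j\|s_j\|_{L^2(0,T)}^2\le C$. The Cauchy--Schwarz inequality in each coordinate and Minkowski's inequality therefore give, respectively,
\begin{equation}\label{eq:conv}
\|S*f(t)\|_{\theta+1}\le C\|f\|_{L^2(0,t;X_\theta)},\qquad\|S*f\|_{L^2(0,T;X_{\theta+1})}\le C\|f\|_{L^1(0,T;X_\theta)}.
\end{equation}
The next proposition collects the finer estimates for the two convolutions.

\begin{proposition}\label{prop:conv}
Let Assumption \ref{ass:b} hold, let $p\ge2$, and let $f,g$ be predictable with $\|f\|_{C^{1/2}([0,T];L^p(\Omega;X_{-1}))}\le1$ and $\sup_t\|g(t)\|_{p,0}\le1$.
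\begin{enumerate}
\item[(a)] We have $\|S\diamond g\|_{C^{1/2}([0,T];L^p(\Omega;X_0))}\le C$ and $\|\Pi_LS\diamond g(t)\|_{p,1}\le C$.
\item[(b)] Under {\rm(A)} or {\rm(B)}, $\|\Pi_LS*f(t)\|_{p,1}\le C$.
\item[(c)] Suppose that $\rho=1+\alpha$ or {\rm(B)} holds, and that $\|g\|_{C^{1/2}([0,T];L^p(\Omega;Y_{-\delta}))}\le1$ with $\delta\in[0,1)$. There are numbers $\ep_N\to0$, independent of $f$, $g$ and $t$, such that
\begin{align*}
\|\Pi_{\ge N}S*f(t)\|_{p,1}&\le C\|\Pi_{\ge N}f(t)\|_{p,-1}+\ep_N,\\
\|\Pi_{\ge N}S\diamond g(t)\|_{p,1}&\le C\|\Pi_{\ge N}g(t)\|_{p,0}+\ep_N.
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from \eqref{eq:BDG}, combined with \eqref{eq:shift} and \eqref{eq:L2} respectively.

For (b) put $f_1(\sigma)=e^{-\sigma}f(\sigma)\one_{[0,T]}(\sigma)$. With $M_L$ from Lemma \ref{lem:mean}, Fourier inversion gives
\[
\|\Pi_LS*f(t)\|_1\le CL\int M_L\|\Ft f_1\|_{-1}\,\dd k\le CL\sum_R\|M_L\|_{L^2(I_R)}\|\Ft f_1\|_{L^2(I_R;X_{-1})}.
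\]
Now apply Lemma \ref{lem:fourier} and \eqref{eq:int}.

For the first bound in (c), write $f(\sigma)=f(t)+(f(\sigma)-f(t))$. By \eqref{eq:int}, the constant $f(t)$ contributes at most $C\|\Pi_{\ge N}f(t)\|_{p,-1}$. For the rest put $f_2(\sigma)=e^{-\sigma}(f(\sigma)-f(t))\one_{[0,t]}(\sigma)$ and use the splitting $e^{-t}s_\mu=v_\mu+z_\mu$ of Lemma \ref{lem:split}. Estimate $v_\mu*f_2$ directly, and $z_\mu*f_2$ as in (b). The block $L$ then has $\|\cdot\|_{p,1}$ norm at most
\[
CL\int_0^T\tau^{1/2}V_L(\tau)\,\dd\tau+CL\sum_RR^{-1/2}\|D_L\|_{L^2(I_R)}.
\]
These numbers are square summable by \eqref{eq:V} and \eqref{eq:Z}. This suffices, since the blocks are orthogonal and $p\ge2$.

For the second bound, \eqref{eq:V} and $\|S\|\le1$ give
\[
\|S(\tau)\Pi_L\|\le C(1+L\tau)^{-1}+CZ_L(\tau)\quad\text{for a.e. }\tau\in[0,T].
\]
Insert this in the middle term of \eqref{eq:BDG}. In the part containing $(1+L\tau)^{-1}$, add and subtract $g(t)$, and use $\|\Pi_L(g(t-\tau)-g(t))\|_{p,0}^2\le CL^\delta\tau$. As $\int_0^\infty L(1+L\tau)^{-2}\dd\tau=1$, we obtain
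\[
\|\Pi_{\ge N}S\diamond g(t)\|_{p,1}^2\le C\|\Pi_{\ge N}g(t)\|_{p,0}^2+C\sum_{L\ge N}\Big(L\|Z_L\|_{L^2}^2+\int_0^T\frac{L^{1+\delta}\tau\,\dd\tau}{(1+L\tau)^2}\Big).
\]
The integral is at most $CL^{\delta-1}\log(2+L)$, so the series converges by \eqref{eq:Z}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:b}, \ref{ass:id} and \ref{ass:FG} hold, and let $T>0$. Then \eqref{eq:problem} has a unique mild solution, and $\|u\|_{C^{1/2}([0,T];L^p(\Omega;X_0))}\le CK$.
\begin{enumerate}
\item[(i)] If one of {\rm(A)}, {\rm(B)}, {\rm(C)} holds, then
\[
\|u\|_{C^{(1-\theta)/2}([0,T];L^p(\Omega;X_\theta))}\le CK,\qquad0\le\theta<1.
\]
\item[(ii)] If $\rho=1+\alpha$ or {\rm(B)} holds, then $\sup_{t\le T}\|u(t)\|_{p,1}\le CK$. If moreover $G:X_0\to Y_0$ is continuous, then $u\in C([0,T];L^p(\Omega;X_1))$.
\end{enumerate}
In particular, with $\rho=1+\alpha$ all these conclusions hold for every sectorial kernel.
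\end{theorem}
\begin{proof}
\emph{Step 1: existence and uniqueness.} For $h\le1$, \eqref{eq:incr} and Assumption \ref{ass:id} give
\[
|s_\mu(t+h)-s_\mu(t)|^2\le C\min\{1,\mu h^{\rho_1}\}\le C\mu^{1/\rho_1}h.
\]
Hence
\begin{equation}\label{eq:init}
\|S(\cdot)u_0\|_{C^{1/2}([0,T];L^p(\Omega;X_0))}+\sup_t\|S(t)u_0\|_{p,1}\le CK.
\end{equation}
Let $u,v\in L^\infty(0,T;L^p(\Omega;X_0))$ be predictable. By \eqref{eq:init}, Proposition \ref{prop:conv}(a), \eqref{eq:conv} and continuity of translations in $L^2$, the adapted process $\Phi(u)$ is continuous in $L^p(\Omega;X_0)$. It therefore has a predictable version. By \eqref{eq:conv} and \eqref{eq:BDG},
\[
\|\Phi(u)(t)-\Phi(v)(t)\|_{p,0}^2\le C\int_0^tk_0(t-\sigma)\|u(\sigma)-v(\sigma)\|_{p,0}^2\,\dd\sigma,
\]
where $k_0(t)=1+\sum_LL^\delta\|S(t)\Pi_L\|^2$. This function is integrable by \eqref{eq:L2}, because $\delta<1$. Thus $\Phi$ is a contraction for the norm $\operatorname{ess\,sup}_te^{-at}\|u(t)\|_{p,0}$ when $a$ is large. We take the continuous representative of its fixed point. Linear growth and Gronwall's lemma give $\sup_t\|u(t)\|_{p,0}\le CK$.

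\emph{Step 2: regularity in time.} Put $f=F(u)$ and $g=G(u)$, with $f=0$ at negative times. Then
\[
S*f(t+h)-S*f(t)=\int_{-h}^tS(t-\sigma)(f(\sigma+h)-f(\sigma))\,\dd\sigma.
\]
By \eqref{eq:conv}, \eqref{eq:init} and Proposition \ref{prop:conv}(a), the function $d(t)=\|u(t+h)-u(t)\|_{p,0}^2$ satisfies $d(t)\le CK^2h+C\int_0^td$. Hence $d\le CK^2h$. In particular, $f/(CK)$ and $g/(CK)$ satisfy all the hypotheses on $f$ and $g$ in Proposition \ref{prop:conv}.

\emph{Step 3: proof of (i).} We have $\|\Pi_Lu(t)\|_{p,1}\le CK$ by \eqref{eq:init} and Proposition \ref{prop:conv}(a),(b). In case (C), use \eqref{eq:conv} with $\theta=0$ instead of (b). Consequently, for $0<\theta<1$,
\[
\|u(t+h)-u(t)\|_{p,\theta}\le CK\sum_LL^{\theta/2}\min\{h^{1/2},L^{-1/2}\}\le CKh^{(1-\theta)/2}.
\]

\emph{Step 4: proof of (ii).} The bound follows from \eqref{eq:init} and Proposition \ref{prop:conv}(c) with $N=\omega_1$. If $G$ is continuous into $Y_0$, then $g$ is continuous in $L^p(\Omega;Y_0)$, by linear growth and uniform integrability. The ranges of $f$ and $g$ are then compact, so (c) shows that $\sup_t\|\Pi_{\ge N}u(t)\|_{p,1}\to0$. Each $(I-\Pi_{\ge N})u$ is continuous in $L^p(\Omega;X_1)$, and hence so is $u$.
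\end{proof}

We shall twice localize on the $\mathcal F_0$-measurable sets
\begin{equation}\label{eq:loc}
\Omega_n=\{2^n\le1+\|u_0\|_{\dot H^{\gamma+1/\rho_1}}<2^{n+1}\},\qquad n\ge0,
\end{equation}
discarding those of probability zero. Under $\mathbb P(\cdot\mid\Omega_n)$ the process $W$ is still a Wiener process and $u$ is the mild solution. Theorem \ref{thm:main} then applies with every exponent $p$ and with $K\le2^{n+1}$. This removes the loss of $1/p$ in \cite[Corollary 3.6]{BGK}.

\begin{corollary}[Pathwise regularity]
Under the hypotheses of Theorem \ref{thm:main}(i), $u$ has a modification in $L^p(\Omega;C^\beta([0,T];X_\theta))$ for $0\le\theta<1$ and $0<\beta<(1-\theta)/2$.
\end{corollary}
\begin{proof}
Kolmogorov's theorem with a large exponent bounds the conditional $p$th moment of this H\"older norm on $\Omega_n$ by $C2^{np}$. Multiply by $\mathbb P(\Omega_n)$ and sum.
\end{proof}

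\subsection{The border case for irregular kernels}
Theorem \ref{thm:main}(ii) does not cover irregular kernels with $\rho<1+\alpha$. We now treat them for $\delta=0$. Proposition \ref{prop:fail} shows that this restriction is needed.

\begin{theorem}\label{thm:border}
Under the hypotheses of Theorem \ref{thm:main}(i), let $\delta=0$. Then $u\in C([0,T];L^p(\Omega;X_1))$ and $\sup_t\|u(t)\|_{p,1}\le CK$.
\end{theorem}

The proof uses that the equation is autonomous, which makes the law of $u$ smoother in time than $u$ itself. Since $T$ is arbitrary, we regard $u$ as defined on $\R_+$.

\begin{lemma}\label{lem:coupling}
Under the hypotheses of Theorem \ref{thm:border}, for every $h\in(0,1]$ there is a process $\tilde u$ with the same law as $u$ such that $\tilde u(0)=u_0$ and
\[
\int_0^T\|u(t+h)-\tilde u(t)\|_{2,0}^2\,\dd t\le CK^2h^{5/4}.
\]
\end{lemma}
\begin{proof}
Let $\ell=h^{2/3}$ and $\psi(t)=t+h\min\{1,t/\ell\}$. The process
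\[
\tilde W(t)=\int_0^{\psi(t)}\psi'(\psi^{-1}(\sigma))^{-1/2}\,\dd W(\sigma)
\]
is a $Q$-Wiener process for $\{\mathcal F_{\psi(t)}\}$. Let $\tilde\Phi$ be the map $\Phi$ with $\tilde W$ in place of $W$, and let $\tilde u$ be its fixed point. Picard iteration shows that $\tilde u$ has the law of $u$.

Put $y=u\circ\psi$. A change of variables gives $y=\tilde\Phi(y)+E_1+E_2+E_3$, where
\begin{align*}
E_1(t)&=(S(\psi(t))-S(t))u_0,\\
E_2(t)&=S*(\one_{[0,\ell+h]}F(u))(\psi(t))-S*(\one_{[0,\ell]}F(y))(t),\\
E_3(t)&=\int_0^{t\wedge\ell}\big[(1+h/\ell)^{1/2}S(\psi(t)-\psi(\sigma))-S(t-\sigma)\big]G(y(\sigma))\,\dd\tilde W(\sigma).
\end{align*}
We bound their squared norms in $L^2(\Omega\times(0,T);X_0)$.

For $E_1$, the times $t\le\ell$ contribute at most $CK^2\ell h$, by \eqref{eq:init}. Since $|\dot s_\mu|\le C\mu$ on $[0,T+1]$, \eqref{eq:shift} gives
\[
\int_0^T|s_j(t+h)-s_j(t)|^2\dd t\le C\min\{h,\mu_j^2h^2\}\le C\mu_j^{1/2}h^{5/4}.
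\]
As $1/2<1/\rho_1$, the remaining times contribute at most $CK^2h^{5/4}$.

For $E_2$, the second estimate in \eqref{eq:conv} and $\psi'\ge1$ give the bound $CK^2\ell^2$.

For $E_3$, the times $t\le\ell$ contribute at most $CK^2\ell^2$. If $\sigma<\ell<t$, then $\psi(t)-\psi(\sigma)=t-\sigma+h(1-\sigma/\ell)$. By It\^o's isometry and \eqref{eq:shift}, applied to the integral in $t$, these times contribute at most $CK^2\ell(h+h^2/\ell^2)$.

All these bounds are at most $CK^2h^{5/4}$. Since $\delta=0$,
\[
\|y(t)-\tilde u(t)\|_{2,0}^2\le C\int_0^t\|y-\tilde u\|_{2,0}^2\,\dd\sigma+C\sum_i\|E_i(t)\|_{2,0}^2.
\]
Gronwall's lemma yields the assertion with $y(t)$ in place of $u(t+h)$. These two processes agree for $t\ge\ell$, and $\int_0^\ell\|y(t)-u(t+h)\|_{2,0}^2\,\dd t\le CK^2\ell h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
It suffices to show that $\sup_t\|\Pi_{\ge N}u(t)\|_{p,1}$ is at most $CK$ and tends to zero. By \eqref{eq:loc} and dominated convergence, we may assume that $1+\|u_0\|_{\dot H^{\gamma+1/\rho_1}}\le K$ almost surely.

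\emph{Step 1: a gain at each frequency.} Let $(\Psi,E)$ be $(F,X_{-1})$ or $(G,Y_0)$, and let $\chi\in C_c^\infty(\R)$. Put $f=\one_{\R_+}\chi\,(\Psi(u)-\Psi(u_0))$, and define $\tilde f$ from $\tilde u$ in the same way. Lemma \ref{lem:coupling} and the H\"older continuity of $u$, both on a larger interval, give
\begin{equation}\label{eq:ff}
\|f(\cdot+h)-\tilde f\|_{L^2(\Omega\times\R;E)}^2\le CK^2h^{5/4}.
\end{equation}
Fix $R$ and measurable functions $a_j$ with $|a_j|\le\one_{I_R}$. Set
\[
f_j=\Ft^{-1}(a_j\Ft P_jf),\qquad y_j(t)=\|f_j(t)\|_{L^2(\Omega;E)}.
\]
The continuous functions $y_j$ do not change if $f$ is replaced by $\tilde f$. By Plancherel's theorem, Lemma \ref{lem:fourier} and \eqref{eq:ff},
\[
\sum_j\|y_j\|_{L^2}^2\le\frac{CK^2}R,\qquad\sum_j\|y_j(\cdot+h)-y_j\|_{L^2}^2\le CK^2\min\{R^{-1},h^{5/4}\}.
\]
The embedding $H^{9/16}(\R)\subset C_b(\R)$ now gives
\[
\sum_j\sup_ty_j(t)^2\le CK^2\Big(R^{-1}+\int_0^1\min\{R^{-1},h^{5/4}\}\frac{\dd h}{h^{17/8}}\Big)\le CK^2R^{-1/10}.
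\]
For deterministic measures $\nu_j$ of mass at most one, let
\[
Q_N^2=\sum_{\omega_j\ge N}\int\|f_j\|_E^2\,\dd\nu_j.
\]
Then $\E Q_N^2\le\sum_{\omega_j\ge N}\sup_ty_j^2$. Also $Q_N\le CR^{1/2}\|\Ft f\|_{L^2(I_R;E)}$, so that $\|Q_N\|_{L^{2p}(\Omega)}\le CK$ by Lemma \ref{lem:fourier}. H\"older's inequality gives, with $\ep=1/(20(p-1))$,
\begin{equation}\label{eq:Q}
\|Q_N\|_{L^p(\Omega)}\le CKR^{-\ep},\qquad\lim_{N\to\infty}\sup_{(\nu_j)}\|Q_N\|_{L^p(\Omega)}=0.
\end{equation}

\emph{Step 2: the stochastic convolution.} Take $\Psi=G$, $\chi=1$ on $[0,T]$, and
\[
\dd\nu_j=c\,\omega_js_j(t-\sigma)^2\one_{[0,t]}(\sigma)\,\dd\sigma,
\]
where $c$ is chosen by \eqref{eq:L2} so that the masses are at most one. In the middle term of \eqref{eq:BDG} write $G(u)=G(u_0)+\sum_R\Ft^{-1}(\one_{I_R}\Ft f)$. The series converges in $L^2(\R;E)$ and each $\nu_j$ has a bounded density. Hence
\[
\|\Pi_{\ge N}S\diamond G(u)(t)\|_{p,1}\le C\|\Pi_{\ge N}G(u_0)\|_{p,0}+C\sum_R\|Q_N\|_{L^p(\Omega)},
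\]
where $a_j=\one_{I_R}$ in the term $R$. By \eqref{eq:Q}, this is at most $CK$ and tends to zero uniformly in $t$.

\emph{Step 3: the drift.} In case (C) use \eqref{eq:conv} and dominated convergence. Otherwise take $\Psi=F$ and $\chi(t)=e^{-t}$ on $[0,T]$. By \eqref{eq:int},
\begin{multline*}
\|\Pi_{\ge N}S*F(u)(t)\|_1\le C\|\Pi_{\ge N}F(u_0)\|_{-1}\\
+C\sum_R\Big(\sum_{\omega_j\ge N}\|\Ft^{-1}(\omega_j\hat s_j\one_{I_R}\Ft P_jf)(t)\|_{-1}^2\Big)^{1/2}.
\end{multline*}
If $\omega_j\le R^{1+\ep/2}$, then $|\omega_j\hat s_j|\le CR^{\ep/2}$ on $I_R$. By \eqref{eq:Q}, with point masses at $t$, these indices contribute at most $CKR^{-\ep/2}$ in $L^p(\Omega)$, and their contribution tends to zero uniformly in $t$. For the other indices, \eqref{eq:gain} gives $\omega_j\|\hat s_j\|_{L^2(I_R)}\le CR^{1/2}(R/\omega_j)^\eta$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:fourier}, they contribute at most $CK\min\{R^{-\ep/2},R/N\}^\eta$. Summing over $R$ completes the proof.
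\end{proof}

\subsection{Additive noise}
Additive noise already shows that \eqref{eq:lower} is necessary.

\begin{proposition}\label{prop:nec}
Let $b$ be sectorial, let $\rho\in(1,2)$ be arbitrary, and suppose that $\sup_j\mu_{j+1}/\mu_j<\infty$. Let $\theta>0$ and $\beta\ge0$. If
\[
\sup_{0<t\le T}t^{-\beta}\|S\diamond G_0(t)\|_{2,\theta}<\infty\quad\text{for every }G_0\in Y_0,
\]
then $\hat b(x)\ge cx^{1-\rho(1-2\beta)/\theta}$ for $x\ge1$.
\end{proposition}
\begin{proof}
The uniform boundedness principle, applied to the maps $G_0\mapsto t^{-\beta}P_jS\diamond G_0(t)$, gives $\omega_j^\theta\int_0^ts_j^2\le Ct^{2\beta}$. Since $m(x)\to\infty$, for large $x$ there is $j$ with $c\,m(x)\le\mu_j\le m(x)/20$. By \eqref{eq:incr}, $s_j\ge1/2$ on $[0,1/x]$. Taking $t=1/x$ yields $m(x)^{\theta/\rho}\le Cx^{1-2\beta}$.
\end{proof}

For $\beta=(1-\theta)/2$ the conclusion is \eqref{eq:lower}. If $\hat b(x)\le Cx^{1-\rho}$, as for the Riesz kernel, it forces $\beta\le(1-\theta)/2$. Thus neither the H\"older exponents nor the space $X_1$ can be improved. Combining the proposition with Theorem \ref{thm:border} for $\gamma=0$, in case (C), gives the following characterization.

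\begin{corollary}\label{cor:iff}
Let $b$ be sectorial, $\rho\in(1,2)$, $p\ge2$ and $\sup_j\mu_{j+1}/\mu_j<\infty$. Then \eqref{eq:lower} holds if and only if the mild solution belongs to $C([0,T];L^p(\Omega;\dot H^{1/\rho}))$ for all Lipschitz maps $F:H\to H$ and $G:H\to\mathrm{HS}(U_0,H)$ and all $\mathcal F_0$-measurable $u_0\in L^p(\Omega;\dot H^1)$.
\end{corollary}

\subsection{Two counterexamples}
In this subsection $\dim U_0=\infty$, $u_0=0$ and $F\equiv e_1$. The range of $G$ will be orthogonal to $e_1$. The first coordinate of any solution is then the deterministic function $\zeta(t)=\int_0^ts_1$, which is $1$-Lipschitz with $\zeta(0)=0$ and $\zeta'(0)=1$.

\begin{proposition}\label{prop:fail}
Let $A$, $\gamma$, $\rho\in(1,2)$, $\alpha\in(\rho-1,1)$ and $\delta\in(0,1)$ be given. There are a kernel satisfying \eqref{eq:sector}, with $|\hat b(\lambda)|$ comparable to $|\lambda|^{1-\rho}$, and a bounded continuous map $G:X_0\to Y_0$ satisfying Assumption \ref{ass:FG}, such that $u(1)\notin X_1$ almost surely.
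\end{proposition}
\begin{proof}
Choose $1<j_1<j_2<\dots$ so that $\varpi_n=\omega_{j_n}$ satisfies $\varpi_{n+1}\ge2^n\varpi_n$ and $\varpi_n^\delta\ge16^n$. Put $\tau_n=1-2^{-n}$, $B(z)=z/(1+z)^2$ and
\[
\hat b(\lambda)=\lambda^{1-\rho}\Big(1+\ep\sum_ne^{-\tau_n\lambda}B(\lambda/\varpi_n)\Big).
\]
Since $|B(z)|\le\min\{|z|,|z|^{-1}\}$ for $\Re z\ge0$, the sum has modulus at most $4$. The required bounds on $\hat b$ therefore hold for small $\ep>0$. The function $z^{1-\rho}B(z)$ is the transform of the convolution of $t^{\rho-2}/\Gamma(\rho-1)$ with $(1-t)e^{-t}$. This convolution is $O(t^{\rho-3})$ at infinity, hence integrable. So the $n$th term of $b$ has $L^1$ norm $C\varpi_n^{1-\rho}$, and Assumption \ref{ass:b} holds.

Let $\phi_n(t)=s_{j_n}(\tau_n+t/\varpi_n)$. By \eqref{eq:m}, $|\varpi_n\hat s_{j_n}(\varpi_nz)|\le C/(1+|z|)$ for $\Re z>0$, so $\phi_n\in L^2(\R)$. With $z=i\xi\ne0$ and $\chi_n=e^{-\tau_n\varpi_nz}$,
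\[
\Ft\phi_n(\xi)=\frac{\chi_n^{-1}}{z+z^{1-\rho}(1+\ep\chi_nB(z)+o(1))}
=\frac{\chi_n^{-1}}{z+z^{1-\rho}}\sum_{l\ge0}\Big(\frac{-\ep\chi_nB(z)}{1+z^\rho}\Big)^l+o(1).
\]
For small $\ep$ the series converges uniformly, and the last error tends to zero in $L^2$ by dominated convergence. By the Riemann--Lebesgue lemma, the terms with $l\ne1$ tend weakly to zero. The term $l=1$ is nonzero and independent of $n$. Thus $\phi_n$ has a nonzero weak limit, and there are $a,c>0$ such that
\begin{equation}\label{eq:echo}
\varpi_n\int_{|t-\tau_n|\le a/\varpi_n}s_{j_n}(t)^2\,\dd t\ge c\quad\text{for large }n.
\end{equation}

Let $g_n(y)=n^{-1/2}(1-2^{n+3}|y-\zeta(2^{-n})|)_+$. Since $2^n\zeta(2^{-n})\to1$, these functions have disjoint supports for $n\ge n_0$. For an orthonormal basis $(f_n)_{n\ge n_0}$ of $U_0$ define
\[
G(x)f_n=g_n((x,e_1))\,\mu_{j_n}^{-\gamma/2}e_{j_n}.
\]
The map $G$ is bounded and continuous into $Y_0$, as a uniform limit of such maps. It is Lipschitz into $Y_{-\delta}$, since $\sum_n4^n\varpi_n^{-\delta}<\infty$. With independent Brownian motions $\beta_n$,
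\[
\|u(1)\|_1^2\ge\sum_n\xi_n^2,\qquad\xi_n=\varpi_n^{1/2}\int_0^1s_{j_n}(1-\sigma)g_n(\zeta(\sigma))\,\dd\beta_n(\sigma).
\]
For large $n$ we have $g_n(\zeta(\sigma))\ge n^{-1/2}/2$ whenever $|\sigma-2^{-n}|\le a/\varpi_n$. By \eqref{eq:echo}, the independent centred Gaussian variables $\xi_n$ have variance at least $c/(4n)$. Hence $\sum\xi_n^2=\infty$ almost surely.
\end{proof}

\begin{remark}
By \eqref{eq:echo}, this kernel has $\sup_{1/4\le t\le2}\|A^sS(t)\|=\infty$ for every $s>0$. The pointwise smoothing estimates of \cite[Lemma 4.4]{BGK} thus do not extend to all sectorial kernels.
\end{remark}

\begin{proposition}
Let $b(t)=t^{\rho-2}/\Gamma(\rho-1)$. There are $A$ and a bounded map $G:X_0\to Y_0$, Lipschitz into $Y_{-1}$, for which \eqref{eq:problem} has two different mild solutions. Thus $\delta=1$, which is $r=1$ in \cite{BGK}, cannot be allowed.
\end{proposition}
\begin{proof}
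Let $A$ have the simple eigenvalue $1$ and, for $n\ge1$, the eigenvalue $2^{n\rho}$ with a multiplicity $d_n$ chosen below. Write $x_n$ for the component of $x$ in the latter eigenspace, and $s^{(n)}$ for the corresponding scalar resolvent. By scaling there is $a\in(0,1/2]$ with $s^{(n)}\ge1/2$ on $[0,a2^{-n}]$. Put
\[
q_n(y)=2^{-n}\min\{1,(y-2^{-n})_+\},\quad g_n(x)=\min\{8a^{-1/2}2^{n/2}\|x_{n+1}\|_0,\,q_n((x,e_1))\}.
\]
Define $G$ by $G(x)\,\dd W=\sum_ng_n(x)\,\dd B_n$. Here $d_n^{1/2}B_n$ are independent standard Brownian motions in the eigenspaces, for the inner product of $X_0$, formed from disjoint sets of coordinates of $W$. Then $\|G(x)\|_0\le1$ and
\[
\|G(x)-G(y)\|_{-1}^2=\sum_n2^{-n}|g_n(x)-g_n(y)|^2\le C\|x-y\|_0^2.
\]
One solution is $\zeta(t)e_1$.

To construct another, let $z_n(t)=\int_0^ts^{(n)}(t-\sigma)q_n(\zeta(\sigma))\,\dd B_n(\sigma)$. If $\zeta(t)\ge2^{-n}$ and $0\le t-\sigma\le a2^{-n-1}$, then $\sigma\ge0$ and
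\[
\zeta(\sigma)-2^{-n-1}\ge\zeta(t)-2^{-n}+2^{-n-2}.
\]
For such $t$, therefore, $\E\|z_{n+1}(t)\|_0^2$ is bounded away from zero and is at least $a2^{-n-5}q_n(\zeta(t))^2$. The process $\|z_{n+1}\|_0^2$ is the average of $d_{n+1}$ independent copies of the square of a continuous Gaussian process. By the law of large numbers in $C([0,T])$, we can choose $d_{n+1}$ so that
\[
\Gamma_n=\{64a^{-1}2^n\|z_{n+1}(t)\|_0^2\ge q_n(\zeta(t))^2\text{ for all }t\le T\}
\]
has probability at least $1-2^{-n}$. Take $d_1=1$.

Define $u^J$ to have first coordinate $\zeta$ and components $u^J_n=z_n$ for $n\ge J$. For $n=J-1,\dots,1$ set successively
\[
u^J_n(t)=\int_0^ts^{(n)}(t-\sigma)g_n(u^J(\sigma))\,\dd B_n(\sigma).
\]
By locality of the stochastic integral, $u^{J+1}=u^J$ almost surely on $\Gamma_J$. By the Borel--Cantelli lemma, $u^J$ is almost surely independent of $J$ for large $J$. Since $0\le g_n\le2^{-n}$, dominated convergence shows that the limit is a mild solution. Its components of large index equal $z_n\not\equiv0$.
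\end{proof}

\section{Appendix}
Here we prove the estimates on the resolvent. A holomorphic function $\phi$ on $\{\Re\lambda>0\}$ is \emph{positive real} if $\Re\phi\ge0$ and $\phi$ is real on $(0,\infty)$. By the Herglotz theorem \cite[Chapter I]{Garnett}, these are exactly the functions
\begin{equation}\label{eq:herglotz}
\phi(\lambda)=c_0\lambda+\int_{[0,\infty)}\frac{\lambda}{\lambda^2+\xi^2}\,\nu(\dd\xi),\qquad c_0\ge0,\quad\nu\ge0,\quad\int\frac{\nu(\dd\xi)}{1+\xi^2}<\infty.
\end{equation}
The next lemma is classical. Its last part is a form of Kolmogorov's weak type inequality.

\begin{lemma}\label{lem:pr}
If $\phi$ is positive real, $y>0$ and $0<a<1$, then
\begin{gather}
\int\frac{y\Re\phi(\lambda)}{y^2+k^2}\,\dd k\le\pi\phi(1+y),\qquad\int_{I_R}\Re\phi(\lambda)\,\dd k\le CR\phi(R),\label{eq:poisson}\\
\int_{I_R}\min\{|\phi(\lambda)|^2,|\phi(\lambda)|^a\}\,\dd k\le C_aR\phi(R).\label{eq:weak}
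\end{gather}
\end{lemma}
\begin{proof}
A nonnegative harmonic function dominates the Poisson integral of its boundary values. Applied on $\{\Re\lambda>1\}$, this gives the first bound, and $y=R-1$ gives the second. For $t>0$, the positive real function $\phi/(\phi+t)$ has real part at least $1/2$ where $|\phi|\ge t$. Hence $|\{k\in I_R:|\phi|\ge t\}|\le CR\phi(R)/t$. Integration in $t$ yields \eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem:point}
Every sectorial kernel satisfies \eqref{eq:lower} with $\rho=1+\alpha$. Moreover $|s_\mu|\le1$ and
\begin{equation}\label{eq:incr}
|s_\mu(t)-s_\mu(t')|^2\le5\min\{1,\mu/m(1/h)\},\qquad t,t'\ge0,\quad|t-t'|\le h.
\end{equation}
\end{lemma}
\begin{proof}
The function $\hat b^{-1/\alpha}$ is positive real. By \eqref{eq:herglotz}, $\hat b(x)^{-1/\alpha}/x$ is nonincreasing, which proves the first claim.

The rest uses positive definiteness of $s_\mu$, as in \cite{PZ,SV}. The function $\hat s_\mu$ is positive real and $x\hat s_\mu(x)\to1$ as $x\to\infty$. By \eqref{eq:herglotz}, $s_\mu(t)=\int\cos(\xi t)\,\nu(\dd\xi)$ for a probability measure $\nu$. The left side of \eqref{eq:incr} is thus at most
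\[
\int\min\{4,\xi^2h^2\}\,\dd\nu\le5\int\frac{\xi^2h^2}{1+\xi^2h^2}\,\dd\nu=5\Big(1-\frac{\hat s_\mu(1/h)}h\Big)=\frac{5\mu}{m(1/h)+\mu}.\qedhere
\]
\end{proof}

To pass from scalar bounds to operator norms we use Sobolev's inequality in the variable $\log\mu$. If $J$ is an interval with $\int_J\dd\mu/\mu\ge\log2$ and $\mu\mapsto\phi_\mu\in L^2(\R)$ is $C^1$ on $J$, then
\begin{equation}\label{eq:sob}
\Big\|\sup_{\mu_j\in J}|\phi_{\mu_j}|\Big\|_{L^2}^2\le C\int_J\big(\|\phi_\mu\|_{L^2}^2+\|\mu\partial_\mu\phi_\mu\|_{L^2}^2\big)\frac{\dd\mu}\mu.
\end{equation}

\begin{lemma}\label{lem:mean}
Under Assumption \ref{ass:b}, for $0<h\le T$,
\begin{gather}
\int_0^T\|S(t)\Pi_L\|^2\,\dd t\le C/L,\label{eq:L2}\\
\int_{-h}^T\|S(t+h)-S(t)\|^2\,\dd t\le Ch.\label{eq:shift}
\end{gather}
Let $M_L(k)=|\lambda|^{-1}\min\{1,|m(\lambda)|/L^\rho\}$. Then $|\hat s_\mu|\le CM_L$ for $\mu\in J_L$. Under {\rm(A)} or {\rm(B)} there is $\eta>0$ such that
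\begin{gather}
\|M_L\|_{L^2(I_R)}\le CR^{-1/2}\min\{1,R/L\}^{1+\eta},\label{eq:gain}\\
\Big|\int_0^ts_\mu\Big|\le C\sum_RR^{-1/2}\|M_L\|_{L^2(I_R)}\le C/L,\qquad\mu\in J_L,\quad t\le T.\label{eq:int}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:m}, $|\hat s_\mu|+|\mu\partial_\mu\hat s_\mu|\le CM_L$ for $\mu\in J_L$. Let $0<q\le2$ with $q\alpha<1$. Then $\hat b^{-q}$ is positive real and $|\hat b|^{-q}\le C\Re\hat b^{-q}$. By \eqref{eq:poisson} and \eqref{eq:lower},
\[
\int_{I_R}|\hat b(\lambda)|^{-q}\,\dd k\le CR^{1+q(\rho-1)}.
\]
Under (B) this also holds for $q=2$, by \eqref{eq:arc}. Since $\min\{1,x\}^2\le\min\{1,x^q\}$, it follows that
\[
\|M_L\|_{L^2(I_R)}^2\le CR^{-1}\min\{1,R/L\}^{\rho q}.
\]
With $q=1$ the sum over $R$ is at most $C/L$, because $\rho>1$. Plancherel's theorem and \eqref{eq:sob} for $e^{-t}s_\mu$ now give \eqref{eq:L2}. Under (A) or (B) we may take $q>2/\rho$, which gives \eqref{eq:gain}. Inverting the transform $\hat s_\mu/\lambda$ and summing \eqref{eq:gain} gives \eqref{eq:int}.

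For \eqref{eq:shift} put $\mu_*=m(1+1/h)$. Let $\sigma_\mu=s_\mu$ for $\mu\ge\mu_*$ and $\sigma_\mu=s_\mu-\one_{\R_+}$ for $\mu<\mu_*$. The indicator contributes at most $Ch$ to \eqref{eq:shift}. The quantity $|\lambda|(|\hat\sigma_\mu|+|\mu\partial_\mu\hat\sigma_\mu|)$ is at most $C\min\{1,|m|/\mu\}$ in the first range and $C\min\{1,\mu/|m|\}$ in the second. The integral of its square against $\dd\mu/\mu$ is therefore at most
\[
C\big(1+\big|\log|m/\mu_*|\big|\big)\le C\Re\phi,\qquad\phi=(m/\mu_*)^{1/2}+(\mu_*/m)^{1/2}.
\]
Here $\phi$ is positive real and $\phi(1+1/h)=2$. Apply \eqref{eq:sob} in both ranges to $e^{-t}(\sigma_\mu(t+h)-\sigma_\mu(t))$, whose Fourier transform is $(e^{\lambda h}-1)\hat\sigma_\mu$. Since
\[
\frac{|e^{\lambda h}-1|^2}{|\lambda|^2}\le Ch\,\frac{h^{-1}}{h^{-2}+k^2},
\]
the first bound in \eqref{eq:poisson} with $y=1/h$ proves \eqref{eq:shift}.
\end{proof}

The following splitting is the key to the border estimate.

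\begin{lemma}\label{lem:split}
Let Assumption \ref{ass:b} hold, and suppose that $\rho=1+\alpha$ or {\rm(B)} holds. Then $e^{-t}s_\mu=v_\mu+z_\mu$ in $L^2(\R)$, and there are $\ep>0$ and functions $D_L$, with $|\Ft z_\mu|\le CD_L$ for $\mu\in J_L$, such that
\begin{gather}
|t|V_L(t)\le C/L,\qquad\int_0^Tt^{1/2}V_L(t)\,\dd t\le CL^{-1-\ep},\label{eq:V}\\
\sum_LL\|Z_L\|_{L^2}^2+\sum_L\Big(L\sum_RR^{-1/2}\|D_L\|_{L^2(I_R)}\Big)^2<\infty.\label{eq:Z}
\end{gather}
Here $V_L=\max_{\mu_j\in J_L}|v_{\mu_j}|$ and $Z_L=\max_{\mu_j\in J_L}|z_{\mu_j}|$, an empty maximum being zero.
\end{lemma}
\begin{proof}
\emph{Step 1: a regular symbol.} Under (B) put $\tilde m=m$. Otherwise $\rho=1+\alpha$. Then \eqref{eq:herglotz}, applied to $\hat b^{-1/\alpha}$, gives
\[
m(\lambda)=\lambda^\rho w(\lambda)^\alpha,\qquad w(\lambda)=\frac{\hat b(\lambda)^{-1/\alpha}}\lambda=c_0+\int\frac{\nu(\dd\xi)}{\lambda^2+\xi^2},
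\]
and we put $\tilde m=\lambda^\rho w(|\lambda|)^\alpha$. On $(0,\infty)$ the function $w$ is positive and nonincreasing, with $x|w'(x)|\le2w(x)$. Each of $w$ and $|w'|$ varies by at most a constant factor on $[R/2,R]$. In both cases $\tilde m$ satisfies \eqref{eq:m}, and on $\Re\lambda=1$,
\[
|\tilde m|\le C|\lambda|^\rho,\qquad|\partial_k\tilde m|\le C|\tilde m|/|\lambda|.
\]
Define $v_\mu$ by $\Ft v_\mu=\tilde m/(\lambda(\tilde m+\mu))$, and let $z_\mu=e^{-t}s_\mu-v_\mu$.

\emph{Step 2: the regular part.} For $\mu\in J_L$,
\[
|\partial_k\Ft v_\mu|+|\mu\partial_\mu\partial_k\Ft v_\mu|\le C|\lambda|^{-2}\min\{1,|\lambda|/L\}^\rho.
\]
The right side has $L^1$ norm at most $C/L$, and $L^2$ norm at most $CL^{-1-2\ep}$ with $\ep=(\rho-1)/4$. Hence $\|tV_L\|_{L^\infty}\le C/L$ and, by \eqref{eq:sob}, $\|tV_L\|_{L^2}\le CL^{-1-2\ep}$. Therefore $\|tV_L\|_{L^4}\le CL^{-1-\ep}$. As $t^{-1/2}\in L^{4/3}(0,T)$, this proves \eqref{eq:V}. Under (B) we have $z_\mu=0$, and the proof is complete.

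\emph{Step 3: the remainder.} Let $\rho=1+\alpha$. We have
\[
\Ft z_\mu=\frac{\mu(m-\tilde m)}{\lambda(m+\mu)(\tilde m+\mu)},\quad\text{and we set}\quad D_L=\frac{|m-\tilde m|}{|\lambda|(|m|+|\tilde m|+L^\rho)}.
\]
Then $|\Ft z_\mu|+|\mu\partial_\mu\Ft z_\mu|\le CD_L$ for $\mu\in J_L$. We claim that
\begin{equation}\label{eq:key}
\sum_{L,R}(L/R)^\beta R\,\|D_L\|_{L^2(I_R)}^2<\infty\quad\text{for }0<\beta<\min\{2\rho,\rho/\alpha\}.
\end{equation}
Let $a=\alpha\beta/\rho\in(0,1)$ and $Y=w(\lambda)/w(|\lambda|)$, so that $m=Y^\alpha\tilde m$. Summing a geometric series gives
\begin{align*}
\sum_LL^\beta D_L^2&\le C|\lambda|^{-2}|m-\tilde m|^2(|m|+|\tilde m|)^{\beta/\rho-2}\\
&\le C|\lambda|^{\beta-2}w(|\lambda|)^a\min\{|Y-1|^2,|Y-1|^a\}.
\end{align*}
For the last step, consider $|Y-1|\le1/2$ and $|Y-1|>1/2$ separately.

To control $Y-1$ we factor out the zero of $w-w(R)$, in the manner of Richards' theorem \cite{Richards}:
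\[
w(\lambda)-w(R)=\frac{R^2-\lambda^2}\lambda\,\psi_R(\lambda),\qquad\psi_R(\lambda)=\int\frac\lambda{\lambda^2+\xi^2}\,\frac{\nu(\dd\xi)}{R^2+\xi^2}.
\]
The function $\psi_R$ is positive real and $\psi_R(R)=|w'(R)|/2$. On $I_R$ we thus have $|w(\lambda)-w(R)|\le4R|\psi_R(\lambda)|$ and $|w(|\lambda|)-w(R)|\le CR\psi_R(R)$. Consequently $|Y-1|\le C|\phi_R(\lambda)|$ on $I_R$, where
\[
\phi_R=\frac{R(\psi_R+\psi_R(R))}{w(R)}\quad\text{is positive real and}\quad\phi_R(R)=\frac{R|w'(R)|}{w(R)}.
\]
By \eqref{eq:weak}, the sum in \eqref{eq:key} is at most
\[
C\sum_Rw(R)^{a-1}R|w'(R)|\le C\int_1^\infty w(x)^{a-1}|w'(x)|\,\dd x\le\frac{Cw(1)^a}a.
\]
This proves the claim.

The case $\beta=1$ of \eqref{eq:key}, together with \eqref{eq:sob}, bounds the first sum in \eqref{eq:Z}. For the second, write $LR^{-1/2}=(L/R)R^{1/2}$ and apply the Cauchy--Schwarz inequality to the sum over $R$. Use \eqref{eq:key} with $\beta=1$ for $R>L$, and with some $\beta>2$ for $R\le L$. Such a $\beta$ is allowed because $2\rho>2$ and $\rho/\alpha=1+1/\alpha>2$.
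\end{proof}

We close with the elementary Fourier estimate used in Section \ref{sec:main}.

\begin{lemma}\label{lem:fourier}
Let $E$ be a Hilbert space, $p\ge2$, $t\le T$ and $\|f\|_{C^{1/2}([0,t];L^p(\Omega;E))}\le1$. If $f$ is extended by zero, then $\|\Ft f\|_{L^p(\Omega;L^2(I_R;E))}\le CR^{-1/2}$.
\end{lemma}
\begin{proof}
Minkowski's inequality gives $\|f(\cdot+h)-f\|_{L^p(\Omega;L^2(\R;E))}\le Ch^{1/2}$. For $R\ge4$ take $h=1/R$. Then $|e^{ikh}-1|\ge c$ on $I_R$, and Plancherel's theorem gives the claim. For $R=2$ apply Plancherel's theorem to $f$ itself.
\end{proof}

\end{document}
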